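\documentclass[a4paper,11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=blue}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{oss}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ktac}{\mathbb K^{\rm tac}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ts}{\widetilde\sigma}

\begin{document}

\title{From the Tacnode to the Airy process: an elementary proof of the factorization of the gap probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
We give a short proof of Girotti's theorem that a large gap probability of the single-time Tacnode process factorizes into two Airy gap probabilities when the separation $\sigma$ or the time $\tau$ diverges. An Airy convolution identity and Hadamard's inequality replace the Riemann--Hilbert analysis. The argument covers both regimes and arbitrary Borel gaps at once, with relative error $\mathcal O\big(e^{-\sigma}(1+|\tau|)^{-2}\big)$.
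\end{abstract}

\section{Introduction}

At any fixed time, the positions of non-intersecting Brownian bridges form a determinantal point process (\cite{Soshnikov}). When the bridges are numerous they fill a region of the space-time plane, and near a smooth point of its boundary they are described by the Airy process. Two groups of bridges can be tuned so that their regions touch at one point. The local limit there is the Tacnode process, which depends on a time $\tau$ and on a parameter $\sigma$ measuring the separation of the groups.

Formulas for its kernel were found in \cite{AFvM}, \cite{DKZ} and \cite{Johansson}, and shown to agree in \cite{AJvM} and \cite{Delvaux}. The asymmetric case is treated in \cite{FV}, and the degeneration to the Pearcey kernel in \cite{GZ}.

If $\sigma\to+\infty$ or $\tau\to\pm\infty$, the two groups move apart and one expects two independent Airy processes. Bertola and Cafasso \cite[Section 3.2]{BC} observed that, for a bounded gap near one of the two edges, the Airy limit can be read off the kernel. For a gap stretching from one edge to the other, they predicted a product of two Tracy--Widom distributions and tested it numerically. Girotti \cite{Girotti} established this factorization by constructing a $4\times4$ Riemann--Hilbert problem, performing a steepest descent analysis in each regime, and integrating differential identities for the determinant. We know of no other proof; the recent papers \cite{YZ} and \cite{Xu} refer to \cite{BC} and \cite{Girotti} for this transition.

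The aim of this paper is to obtain the factorization directly from the kernel. We use the formula of \cite[formula (19)]{AJvM}. With $c:=2^{1/3}$ and $\ts:=c^2\sigma$, it reads
\begin{equation}\label{Ktac}
\begin{split}
\Ktac(\tau;x,y)={}&\int_0^\infty \Ai^{(\tau)}(\sigma-x+u)\,\Ai^{(-\tau)}(\sigma-y+u)\dd u\\
&+c\int_{\ts}^\infty\Big[\big(\Id-K_\Ai|_{[\ts,\infty)}\big)^{-1}\mathcal A^{\tau}_{x-\sigma}\Big](z)\;\mathcal A^{-\tau}_{y-\sigma}(z)\dd z,
\end{split}
\end{equation}
where
\begin{align}
\Ai^{(\tau)}(a)&:=e^{\tau a+\frac23\tau^3}\Ai(a+\tau^2)=\int_{\delta+i\R}e^{\frac{\lambda^3}3+\tau\lambda^2-a\lambda}\,\frac{{\rm d}\lambda}{2\pi i}\qquad(\delta>-\tau),\label{Aitau}\\
\mathcal A^\tau_a(z)&:=\Ai^{(\tau)}(a+cz)-\int_0^\infty\Ai^{(\tau)}(-a+cw)\,\Ai(z+w)\dd w,\label{calA}\\
K_\Ai(a,b)&:=\int_0^\infty\Ai(a+u)\,\Ai(b+u)\dd u.
\end{align}
(The shift by $\tau^2$ in \eqref{Aitau} is omitted from the closed form printed in \cite{Girotti}, but the contour integral given there defines the same function as here.) The probability of finding no particle in a bounded Borel set $\mathcal I$ is the Fredholm determinant $\det(\Id-\Ktac|_{\mathcal I})$, where
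\begin{equation}\label{series}
\det\big(\Id-K|_{\mathcal I}\big)=1+\sum_{n\geq1}\frac{(-1)^n}{n!}\int_{\mathcal I^n}\det\big[K(x_i,x_j)\big]_{i,j=1}^n\dd x_1\cdots{\rm d}x_n .
\end{equation}

The obstacle to a direct estimate is that, for large $\tau$, the two terms of \eqref{calA} are exponentially large in the relevant normalization. They cancel almost exactly, however: for $\tau>0$ the first term is the integral in the second, taken over the whole real line. Once this is used, the bound $|\Ai(z)|\leq Ce^{-z}$ is enough to compare the Tacnode kernel with two copies of the Airy kernel across the entire gap.

The tools are known. The symmetric expansion \eqref{sym} below appears in \cite[Section 3]{FV}, following \cite{AJvM}. The convolution identity \eqref{conv} is an exponentially weighted form of a classical integral of two Airy functions (see \cite{VS}). The comparison of Fredholm series by Hadamard's inequality is standard (see \cite[Section 3.4]{AGZ}). All three are proved below. Our contribution is to combine them, through the estimates of Section \ref{proof}, so that the kernel approach suggested in \cite{BC} for one edge reaches gaps joining both edges.

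The paper is arranged as follows. Section \ref{results} contains the statements. In Section \ref{setting} we rewrite the kernel and exhibit the cancellation, and in Section \ref{proof} we carry out the estimates.

\section{Results}\label{results}

Throughout, we write
\begin{equation}
L:=\sigma+\tau^2,\qquad F_2(s):=\det\big(\Id-K_\Ai|_{[s,\infty)}\big).
\end{equation}
For a gap made of one interval, the results are the following.

\begin{thm}[\textbf{Large separation}]\label{THMsigma}
Fix $\tau\in\R$ and $M>0$. As $\sigma\to+\infty$,
\begin{equation}
\det\big(\Id-\Ktac|_{[-L+t,\,L-s]}\big)=F_2(s)F_2(t)\big(1+\mathcal O(e^{-\sigma})\big),
\end{equation}
uniformly for $-M\leq s,t\leq L$.
\end{thm}

\begin{thm}[\textbf{Large time}]\label{THMtau}
Fix $\sigma\in\R$ and $M>0$. As $\tau\to\pm\infty$,
\begin{equation}
\det\big(\Id-\Ktac|_{[-L+t,\,L-s]}\big)=F_2(s)F_2(t)\big(1+\mathcal O(\tau^{-2})\big),
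\end{equation}
uniformly for $-M\leq s,t\leq L$.
\end{thm}

Both are special cases of a single estimate for general gaps.

\begin{thm}\label{THMgen}
For every $M>0$ there is a constant $C$ with the following property. Let $\tau\in\R$ and $\sigma\geq-M$, let $J_1,J_2\subset[-M,\infty)$ be Borel sets, and put
\begin{equation}\label{Idef}
\mathcal I:=\{x<0:\ L+x\in J_1\}\cup\{x>0:\ L-x\in J_2\}.
\end{equation}
Then
\begin{equation}\label{main}
\left|\frac{\det\big(\Id-\Ktac|_{\mathcal I}\big)}{\det\big(\Id-K_\Ai|_{J_1}\big)\det\big(\Id-K_\Ai|_{J_2}\big)}-1\right|\leq\frac{C\,e^{-\sigma}}{(1+|\tau|)^2}.
\end{equation}
\end{thm}

The points $\pm L$ are the edges of the two groups of particles. The sets $J_1$ and $J_2$ describe the gap as seen from the left and the right edge. In particular, take $t_1<\dots<t_{2p+1}$ and $s_1<\dots<s_{2q+1}$ in $[-M,L]$, and
\[
J_1=\bigcup_{\ell=1}^p[t_{2\ell-1},t_{2\ell}]\cup[t_{2p+1},\infty),\qquad J_2=\bigcup_{\ell=1}^q[s_{2\ell-1},s_{2\ell}]\cup[s_{2q+1},\infty).
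\]
Up to the single point $0$, which does not affect \eqref{series}, the set \eqref{Idef} is then
\[
\bigcup_{\ell=1}^p[-L+t_{2\ell-1},-L+t_{2\ell}]\ \cup\ [-L+t_{2p+1},L-s_{2q+1}]\ \cup\ \bigcup_{\ell=1}^q[L-s_{2\ell},L-s_{2\ell-1}].
\]
This is the multi-interval gap of \cite[Theorem 2.4]{Girotti}. The case $p=q=0$ gives Theorems \ref{THMsigma} and \ref{THMtau}, after enlarging $M$ if necessary so that $\sigma\geq-M$.

\begin{oss}
Theorem \ref{THMgen} contains \cite[Theorems 2.2--2.4]{Girotti}. There the errors are $\mathcal O(\sigma^{-1})$ and $\mathcal O(\tau^{-1})$, uniformly on compact sets of endpoints lying below $K_1L$ with $0<K_1<1$. The further constraints on the endpoints imposed there in the large time regime are not needed. The choice $J_2=\emptyset$ gives the one-edge limit of \cite{BC}.
\end{oss}

\section{The operator setting for the Tacnode kernel}\label{setting}

From now on $M$ is fixed, $\sigma\geq-M$, and $C$ denotes constants that depend only on $M$. Note that $L\geq\sigma\geq-M$ and $\ts\geq\sigma-M\geq-2M$.

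Besides the definitions above, we use three classical facts.
\begin{enumerate}
\item[(A)] The function $\Ai$ is bounded on $\R$ and decays faster than any exponential at $+\infty$ (\cite[\S9.7]{DLMF}). Thus for each $\kappa\geq0$ we have $|\Ai(z)|\leq C_\kappa e^{-\kappa z}$ for \emph{all} real $z$. In particular $|K_\Ai(a,b)|\leq Ce^{-a-b}$.
\item[(B)] If $\Re p>0$, then $\int_\R e^{pw}\Ai(w)\dd w=e^{p^3/3}$ (\cite[\S9.10]{DLMF}).
\item[(C)] $K_\Ai$ is the kernel of a determinantal point process. For every real $a$, the operator $K_\Ai|_{[a,\infty)}$ is trace class with spectrum in $[0,1]$, and $F_2(a)>0$ (\cite{TW}, \cite{Soshnikov}).
\end{enumerate}

We work in the real space $L^2(0,\infty)$, with scalar product $\langle\cdot,\cdot\rangle$, and $\|\cdot\|_p$ is the $L^p(0,\infty)$ norm. Let $T$ be the self-adjoint operator with kernel
\[
T(u,v):=\Ai(\ts+u+v).
\]
Then $T^2$ is $K_\Ai|_{[\ts,\infty)}$, translated to $(0,\infty)$. By (C), its eigenvalues $\lambda_j$ satisfy $1-\max_j\lambda_j\geq\prod_j(1-\lambda_j)=F_2(\ts)\geq F_2(-2M)>0$. By (A), $|T(u,v)|\leq Ce^{-u-v}$. Hence, with $R:=(\Id-T^2)^{-1}$,
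\begin{equation}\label{TR}
\|R\phi\|_2+\|T\phi\|_2+\|T\phi\|_\infty\leq C\|\phi\|_2\qquad\text{for all }\phi\in L^2(0,\infty).
\end{equation}

For real $x$ and $u$ define
\begin{equation}\label{fg}
\begin{split}
f_x(u)&:=\sqrt c\;e^{\tau(L-x+cu)}\Ai(L-x+cu)=\sqrt c\;e^{\tau^3/3}\Ai^{(\tau)}(\sigma-x+cu),\\
g_x(u)&:=\sqrt c\;e^{-\tau(L-x+cu)}\Ai(L-x+cu)=\sqrt c\;e^{-\tau^3/3}\Ai^{(-\tau)}(\sigma-x+cu).
\end{split}
\end{equation}
Restricting these functions to $u>0$, set
\[
h_x:=f_{-x}-Tf_x .
\]

\begin{prop}\label{propkernel}
The Tacnode kernel can be written as
\begin{equation}\label{rep}
\Ktac(\tau;x,y)=e^{\tau(y-x)}K_\Ai(L-x,L-y)+\langle Rh_x,\,g_{-y}-Tg_y\rangle ,
\end{equation}
and it satisfies $\Ktac(\tau;x,y)=\Ktac(\tau;-x,-y)=\Ktac(-\tau;y,x)$.
\end{prop}

\begin{proof}
The first term of \eqref{Ktac} equals $\langle f_x,g_y\rangle=e^{\tau(y-x)}K_\Ai(L-x,L-y)$. Since $c\,\ts=2\sigma$, definition \eqref{calA} gives
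\begin{equation}\label{hA}
h_x(u)=\sqrt c\;e^{\tau^3/3}\mathcal A^\tau_{x-\sigma}(\ts+u),\qquad (g_{-y}-Tg_y)(u)=\sqrt c\;e^{-\tau^3/3}\mathcal A^{-\tau}_{y-\sigma}(\ts+u).
\end{equation}
This proves \eqref{rep}. Expanding the scalar product, and using $RT=TR$ and $\Id+TRT=R$, we get
\begin{equation}\label{sym}
\Ktac(\tau;x,y)=\langle Rf_x,g_y\rangle+\langle Rf_{-x},g_{-y}\rangle-\langle TRf_x,g_{-y}\rangle-\langle TRf_{-x},g_y\rangle .
\end{equation}
The right-hand side is unchanged under $(x,y)\mapsto(-x,-y)$. Changing the sign of $\tau$ exchanges $f$ and $g$, which gives the second symmetry because $R$ and $TR$ are self-adjoint.
\end{proof}

The next lemma is the cancellation described in the Introduction.

\begin{lemma}\label{lemmacancel}
If $\tau>0$, then
\begin{equation}\label{hneg}
h_x(u)=\int_{-\infty}^0\Ai(\ts+u+w)\,f_x(w)\dd w .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{calA}, \eqref{fg} and \eqref{hA}, it suffices to show that for real $a$ and $z$
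\begin{equation}\label{conv}
\int_\R\Ai^{(\tau)}(-a+cw)\,\Ai(z+w)\dd w=\Ai^{(\tau)}(a+cz).
\end{equation}
On the left, insert the integral \eqref{Aitau} with $\delta=-\tau/2$. On that line $|e^{\lambda^3/3+\tau\lambda^2}|$ is a constant multiple of $e^{-\tau(\Im\lambda)^2/2}$, and $|e^{-c\lambda w}\Ai(z+w)|=e^{c\tau w/2}|\Ai(z+w)|$ is integrable in $w$ by (A). So we may integrate in $w$ first. By (B) with $p=-c\lambda$, and since $c^3=2$,
\[
\int_\R e^{-c\lambda w}\Ai(z+w)\dd w=e^{cz\lambda-\frac23\lambda^3}.
\]
The left-hand side of \eqref{conv} is therefore
\[
\int_{-\frac\tau2+i\R}e^{-\frac{\lambda^3}3+\tau\lambda^2+(a+cz)\lambda}\,\frac{{\rm d}\lambda}{2\pi i}.
\]
The substitution $\lambda\mapsto-\lambda$ turns this into the integral \eqref{Aitau} for $\Ai^{(\tau)}(a+cz)$, with $\delta=\tau/2$.
\end{proof}

\section{Proof of Theorem \ref{THMgen}}\label{proof}

By Proposition \ref{propkernel}, changing the sign of $\tau$ transposes the kernel. This affects neither the series \eqref{series} nor the set $\mathcal I$, so we assume $\tau\geq0$. We put
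\[
\varepsilon:=\frac{e^{-\sigma}}{(1+\tau)^2},\qquad\text{so that}\qquad \varepsilon\leq e^M\quad\text{and}\quad e^{-L}=e^{-\sigma-\tau^2}\leq C\varepsilon .
\]
For $x,y\in\mathcal I$ we use the coordinates measured from the nearer edge,
\[
\xi:=L-|x|\geq-M,\qquad\eta:=L-|y|\geq-M .
\]

\subsection{Estimates on the functions $g$ and $h$}

\begin{lemma}\label{lemmagh}
Let $x,y\in\mathcal I$ with $x>0$. Then
\begin{equation}\label{ghbound}
\|g_{\pm y}\|_1\leq\frac{C}{1+\tau}\,e^{-(1+\tau)\eta},\qquad |h_x(u)|\leq\frac{C}{1+\tau}\,e^{(\tau-1)\xi-\sigma-u}\quad(u>0).
\end{equation}
\end{lemma}

\begin{proof}
Since $L\mp y\geq\eta$, (A) with $\kappa=1$ gives $|g_{\pm y}(u)|\leq Ce^{-(1+\tau)(\eta+cu)}$. Integrating in $u$ proves the first bound.

For the second, suppose first that $\tau\geq3$. Applying (A) with $\kappa=1$ to both Airy functions in \eqref{hneg}, we find
\[
|h_x(u)|\leq C\int_{-\infty}^0e^{-\ts-u-w}\,e^{(\tau-1)(\xi+cw)}\dd w=\frac{C\,e^{(\tau-1)\xi-\ts-u}}{c(\tau-1)-1}.
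\]
This is the claim, because $c(\tau-1)-1\geq\tau-2\geq(1+\tau)/4$ and $\ts\geq\sigma-M$.

If $0\leq\tau\leq3$, no cancellation is needed. By (A) with $\kappa=2$ and $\kappa=5$, we have $e^{\tau z}|\Ai(z)|\leq(1+e^{3z})|\Ai(z)|\leq Ce^{-2z}$ for all real $z$. Hence
\[
|f_{-x}(u)|\leq Ce^{-2(L+x)-u},\qquad|(Tf_x)(u)|\leq Ce^{-\ts-u-2\xi}.
\]
Both are at most $Ce^{-\xi-\sigma-u}$, since $L+x\geq\max(\xi,\sigma)$, $\ts\geq\sigma-M$ and $\xi\geq-M$. As $e^{\tau\xi}/(1+\tau)\geq e^{-3M}/4$, the claim follows in this case too.
\end{proof}

\begin{oss}
For fixed $\sigma$ and $\tau\to+\infty$, the term $f_{-L}(0)=\sqrt c\,e^{2\tau L}\Ai(2L)$ grows like $\exp\big[(2-\tfrac{4\sqrt2}3)\tau^3+\mathcal O(\tau)\big]$, whereas $h_L(0)=\mathcal O(\tau^{-1})$. This is why the two terms of $h_x$ must be kept together.
\end{oss}

\subsection{The model kernel and the error term}

On $\mathcal I\times\mathcal I$ we compare a conjugate of the Tacnode kernel with the kernel of two independent Airy processes:
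\[
\widehat K(x,y):=e^{\tau(\eta-\xi)}\,\Ktac(\tau;x,y),\qquad
K_0(x,y):=\begin{cases}K_\Ai(\xi,\eta)&\text{if }xy>0,\\0&\text{if }xy<0.\end{cases}
\]

\begin{prop}\label{properror}
There is a constant $C_0$, depending only on $M$, such that for all $x,y\in\mathcal I$
\begin{equation}\label{error}
|\widehat K(x,y)-K_0(x,y)|\leq C_0\,\varepsilon\,e^{-\xi},\qquad|\widehat K(x,y)|,\ |K_0(x,y)|\leq C_0\,e^{-\xi}.
\end{equation}
\end{prop}

\begin{proof}
By (A), $|K_0(x,y)|\leq Ce^{-\xi-\eta}\leq Ce^{-\xi}$. Since $\varepsilon\leq e^M$, only the first inequality remains to be proved. Both kernels are invariant under $(x,y)\mapsto(-x,-y)$, so after reflecting $\mathcal I$ if necessary we may assume $x>0$. Then \eqref{rep} becomes
\begin{equation}\label{split}
\widehat K(x,y)=e^{\tau(y-|y|)}K_\Ai(\xi,L-y)+e^{\tau(\eta-\xi)}\big[\langle Rh_x,g_{-y}\rangle-\langle TRh_x,g_y\rangle\big].
\end{equation}

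If $y>0$, the first term is exactly $K_0(x,y)$. If $y<0$, then $K_0(x,y)=0$, and by (A) the first term is at most $Ce^{-\xi-L}\leq C\varepsilon e^{-\xi}$ in absolute value.

For the second term, write $Rh_x=h_x+T(TRh_x)$. By \eqref{TR} and Lemma \ref{lemmagh},
\[
\|Rh_x\|_\infty+\|TRh_x\|_\infty\leq\|h_x\|_\infty+C\|h_x\|_2\leq\frac{C}{1+\tau}\,e^{(\tau-1)\xi-\sigma}.
\]
Pairing this with the $L^1$ bound on $g_{\pm y}$, we see that the second term of \eqref{split} is bounded by
\[
C\,e^{\tau(\eta-\xi)}\cdot\frac{e^{(\tau-1)\xi-\sigma}}{1+\tau}\cdot\frac{e^{-(1+\tau)\eta}}{1+\tau}=C\varepsilon\,e^{-\xi-\eta}\leq Ce^M\varepsilon\,e^{-\xi}.\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{THMgen}}

Let $x_1,\dots,x_n\in\mathcal I$ and $\xi_i:=L-|x_i|$. The conjugation does not change determinants, so $\det[\Ktac(\tau;x_i,x_j)]=\det[\widehat K(x_i,x_j)]$. Replace the rows of $[\widehat K(x_i,x_j)]$ by those of $[K_0(x_i,x_j)]$ one at a time. The total change is a sum of $n$ determinants, each with one row taken from $\widehat K-K_0$ and the other rows from $\widehat K$ or $K_0$. By \eqref{error} and Hadamard's inequality,
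\[
\big|\det[\widehat K(x_i,x_j)]-\det[K_0(x_i,x_j)]\big|\leq\varepsilon\,n^{1+n/2}\,C_0^n\prod_{i=1}^ne^{-\xi_i}.
\]
Since $\int_{\mathcal I}e^{-(L-|x|)}\dd x\leq2e^M$, summing the series \eqref{series} gives
\begin{equation}\label{detdiff}
\big|\det(\Id-\Ktac|_{\mathcal I})-\det(\Id-K_0|_{\mathcal I})\big|\leq\varepsilon\sum_{n\geq1}\frac{n^{1+n/2}}{n!}\,(2C_0e^M)^n\leq C\varepsilon .
\end{equation}

The kernel $K_0$ is block diagonal, so with $J_k':=J_k\cap(-\infty,L)$
\[
\det(\Id-K_0|_{\mathcal I})=\det\big(\Id-K_\Ai|_{J_1'}\big)\det\big(\Id-K_\Ai|_{J_2'}\big).
\]
By (C), these two factors are gap probabilities of the Airy process. Replacing $J_k'$ by $J_k$ changes each of them by at most the expected number of particles in $[L,\infty)$, which is
\[
\int_L^\infty K_\Ai(a,a)\dd a\leq Ce^{-2L}\leq C\varepsilon .
\]
Together with \eqref{detdiff}, this yields
\[
\Big|\det(\Id-\Ktac|_{\mathcal I})-\det\big(\Id-K_\Ai|_{J_1}\big)\det\big(\Id-K_\Ai|_{J_2}\big)\Big|\leq C\varepsilon .
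\]
Finally, $J_k\subset[-M,\infty)$ implies $\det(\Id-K_\Ai|_{J_k})\geq F_2(-M)>0$. Dividing by the product of these two determinants proves \eqref{main}, and with it Theorems \ref{THMsigma} and \ref{THMtau}. \qed

\end{document}
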